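\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\RR{\mathbb R}
\def\Sp{\mathbb S}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }
\newcommand{\fin}{\ \rule{2mm}{2mm}\par\medskip}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lm}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}
\title{\bf The optimal distance between travelling graphs of the forced mean curvature motion and solutions to the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} Monneau, Roquejoffre and Roussier-Michon proved that each $1$-homogeneous viscosity solution to $|D\phi_\infty|=\cot\alpha$ in $\RR^{N-1}$ is, up to $o(|x|)$, the profile $\phi$ of a travelling graph of the motion $V_n=-c_0+\kappa$. We remove the homogeneity assumption and find the optimal remainder, $0\le\phi-\phi_\infty\le\frac{N-2}{c_0\sin\alpha}\ln(1+|x|)+C$, where $C$ does not depend on $\phi_\infty$. Conversely, every concave profile satisfies this estimate for some $\phi_\infty$. We characterise the $\phi_\infty$ that need the whole logarithm and those that allow a bounded remainder. For every cone we compute the best coefficient of the logarithm. When $N=3$ it is given by the upper box dimension of the set of normals.}

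\section{Introduction}

\subsection{Setting of the problem}

We ask how closely a travelling wave of the forced mean curvature motion $V_n=-c_0+\kappa$ in $\RR^N$ can follow a prescribed shape. Throughout,
$$N\ge3,\qquad c_0>0,\qquad \alpha\in(0,\tfrac\pi2),\qquad c=c_0/\sin\alpha .$$
The graph $z=-ct+\phi(x)$ moves by this law when
\begin{equation}\label{mcm}
-\operatorname{div}\Big(\frac{D\phi}{\sqrt{1+|D\phi|^2}}\Big)+c_0-\frac{c}{\sqrt{1+|D\phi|^2}}=0,\qquad x\in\RR^{N-1}.
\end{equation}
Solutions to \eqref{mcm} are understood to be $C^2$. Without the curvature term, one obtains the eikonal equation
\begin{equation}\label{eik}
|D\phi_\infty|-\cot\alpha=0,\qquad x\in\RR^{N-1}.
\end{equation}
Write $\Sp=\Sp^{N-2}$. By \cite[Proposition 2.1]{MRR}, a continuous function is a viscosity solution to \eqref{eik} if and only if
\begin{equation}\label{planes}
\phi_\infty=\inf_{\nu\in\Sp}P_\nu,\qquad P_\nu(x)=-(\cot\alpha)\,\nu\cdot x+\gamma(\nu),
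\end{equation}
with $\gamma:\Sp\to(-\infty,+\infty]$ lower semi-continuous. We always take the least such map, $\gamma(\nu)=\sup_x(\phi_\infty(x)+(\cot\alpha)\,\nu\cdot x)$, and we call
$$\Gamma=\{\nu\in\Sp:\ \gamma(\nu)<+\infty\}$$
the \emph{set of normals} of $\phi_\infty$. If $\phi_\infty$ is $1$-homogeneous, then $\Gamma$ is compact and $\gamma=0$ on $\Gamma$.

\subsection{Connection with earlier work}

The travelling curves of the case $N=2$ were described by Ninomiya and Taniguchi \cite{NT}. In arbitrary dimension, the main theorem of Monneau, Roquejoffre and Roussier-Michon \cite[Theorem 1.1]{MRR} gives, for each $1$-homogeneous $\phi_\infty$, a smooth concave solution $\phi=\phi_\infty+o(|x|)$. They improve the remainder in two cases. If $\Gamma$ has $k<\infty$ elements, it is at most $2\ln k/(c_0\sin\alpha)$. If $N=3$ and the cone has finitely many edges, $\phi$ is found up to $O(1)$ by a Hopf--Cole formula. In particular the round cone in $\RR^3$ produces the term $\ln|x|/(c_0\sin\alpha)$. For the related Allen--Cahn equation, Taniguchi \cite{T} attached travelling fronts to smooth strictly convex bodies.

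Logarithms also occur in the vanishing viscosity limit. Chaintron and Daudin \cite{CD} proved the optimal rate $\varepsilon\ln(1/\varepsilon)$ for quadratic Hamilton--Jacobi equations. Their result compares two Cauchy problems on a bounded time interval. Here there are no initial data, and one stationary solution has to be chosen that is accurate at all scales at once.

\subsection{Main results}

Our first theorem sharpens \cite[Theorem 1.1]{MRR} and makes no assumption on $\phi_\infty$.

\begin{thm}{\bf (Existence with a logarithmic remainder)}\label{t1}\\
There is a constant $C_N$, depending only on $N$, such that for every viscosity solution $\phi_\infty$ to \eqref{eik}, some smooth concave solution $\phi$ to \eqref{mcm} satisfies
\begin{equation}\label{main}
0\le\phi(x)-\phi_\infty(x)\le\frac{(N-2)\ln\big(1+c_0(\cos\alpha)|x|\big)+C_N}{c_0\sin\alpha},\qquad x\in\RR^{N-1}.
\end{equation}
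\end{thm}

Replacing $c_0$ by $c_0/\varepsilon$, we see that every $\phi_\infty$ is a locally uniform limit, at the rate $\varepsilon\ln(1/\varepsilon)$, of profiles of the motion $V_n=-c_0+\varepsilon\kappa$. The same estimate describes all concave profiles.

\begin{thm}{\bf (The converse)}\label{t2}\\
For every concave solution $\phi$ to \eqref{mcm}, some viscosity solution $\phi_\infty$ to \eqref{eik} satisfies \eqref{main}.
\end{thm}

Non-homogeneous $\phi_\infty$ are indispensable here (Remark \ref{slow}). The next result shows that \eqref{main} is optimal up to the additive constant exactly when $\Gamma$ has positive surface measure.

\begin{thm}{\bf (Optimality and the extremal cases)}\label{t3}\\
Let $\phi_\infty$ be a viscosity solution to \eqref{eik}.
\begin{description}
\item[\tt i.] If $\phi=\phi_\infty+o(|x|)$ solves \eqref{mcm}, then for almost every $\nu\in\Gamma$,
$$\liminf_{r\to+\infty}\Big((\phi-\phi_\infty)(r\nu)-\frac{N-2}{c_0\sin\alpha}\ln r\Big)>-\infty.$$
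\item[\tt ii.] If $\Gamma$ has measure zero, the solution of Theorem \ref{t1} can be chosen so that
$$\lim_{|x|\to+\infty}\Big((\phi-\phi_\infty)(x)-\frac{N-2}{c_0\sin\alpha}\ln|x|\Big)=-\infty.$$
\end{description}
\end{thm}

At the other end of the range we have the following criterion.

\begin{thm}{\bf (Bounded remainders)}\label{t4}\\
Let $\phi_\infty$ be a viscosity solution to \eqref{eik}. Equation \eqref{mcm} has a solution $\phi=\phi_\infty+O(1)$ if and only if
$$\sup_{x\in\RR^{N-1}}\ \sum_{\nu\in\Gamma}\exp\Big(-\frac{c_0\sin\alpha}{2}\,(P_\nu-\phi_\infty)(x)\Big)<+\infty .$$
When $\phi_\infty$ is $1$-homogeneous, this holds if and only if $\Gamma$ is finite.
\end{thm}

Between these two ends, we find the leading term of the best remainder for every cone. For compact $\Gamma$, let $\mathcal N(\varepsilon)$ be the least cardinality of a set $F\subset\Gamma$ such that $\Gamma$ lies within distance $\varepsilon$ of the convex hull of $F$. Set
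$$\mathfrak d(\Gamma)=\limsup_{\varepsilon\to0}\frac{2\ln\mathcal N(\varepsilon)}{\ln(1/\varepsilon)} .$$
Exponents of this kind were studied by Schneider and Wieacker \cite{SW}.

\begin{thm}{\bf (The best coefficient for a given cone)}\label{t5}\\
If $\phi_\infty$ is a $1$-homogeneous viscosity solution to \eqref{eik}, then
$$\min_{\phi\ \mathrm{solves}\ \eqref{mcm}}\ \limsup_{|x|\to+\infty}\frac{|\phi(x)-\phi_\infty(x)|}{\ln|x|}=\frac{\mathfrak d(\Gamma)}{c_0\sin\alpha}.$$
Moreover $\overline{\dim}_B\,\Gamma\le\mathfrak d(\Gamma)\le N-2$, where $\overline{\dim}_B$ is the upper box dimension. The first inequality is an equality if $N=3$, or if $\Gamma$ is a smooth submanifold without boundary.
\end{thm}

The proofs start from the Hopf--Cole functions of \cite{MRR}, which are indexed by measures on $\Sp$. Two auxiliary comparisons let us use them in place of solutions, at a bounded cost. The main task is then to choose the measure. In one ball of radius $R$, about $R^{(N-2)/2}$ planes approximate $\phi_\infty$ within $O(1)$. This is the count of Dudley \cite{Du} and Bronshtein--Ivanov \cite{BI}, and we borrow their device of adding a point to its normal. Summing over dyadic radii would lose a term $\ln\ln|x|$. To avoid this loss we select planes from infinity inwards, in the spirit of Frostman's lemma, and charge all the scales to the volume of one ball. For functions of one variable, related selections of tangent lines were used by Clunie and K\H{o}v\'ari \cite{CK}.

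Section \ref{s2} normalises the equations and proves two counting lemmas. Section \ref{s3} contains the auxiliary comparisons. We construct a measure from $\phi_\infty$ in section \ref{s4}, and $\phi_\infty$ from a measure in section \ref{s5}. Theorems \ref{t1} and \ref{t2} are proved in section \ref{s6}, and the other three in section \ref{s7}. An appendix deals with concavity.

\section{Eikonal equation}\label{s2}

\subsection{Normalisation}

Put $n=N-1$, $d=N-2\ge1$, $\jap x=1+|x|$ and $w(x)=\jap x^{-d/2}$. We write $B_R$ for the closed ball of radius $R$ centred at $0$. Up to the end of section \ref{s6}, the letter $C$ denotes positive constants that depend only on $N$. We use the unknowns
\begin{equation}\label{scale}
v(x)=-\frac{c_0\sin\alpha}2\,\phi\Big(\frac{2x}{c_0\cos\alpha}\Big),\qquad h(x)=-\frac{c_0\sin\alpha}2\,\phi_\infty\Big(\frac{2x}{c_0\cos\alpha}\Big).
\end{equation}
Equation \eqref{mcm} becomes
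\begin{equation}\label{Q}
Q[v]:=\Delta v-\tr\big(\mathcal B(Dv)D^2v\big)-G(Dv)=0,
\end{equation}
where, with $s=s(p)=(\sin^2\alpha+|p|^2\cos^2\alpha)^{1/2}$,
$$\mathcal B(p)=\frac{\cos^2\alpha}{s^2}\,p\otimes p,\qquad G(p)=\frac{2(1-|p|^2)}{1+s},\qquad DG(p)=-\frac{2p}s .$$
Sub-solutions are the functions with $Q\ge0$. By Lemma \ref{concave}, a solution with $v\le|x|+o(|x|)$ is convex, and convex solutions satisfy $|Dv|\le1$.

Formula \eqref{planes} becomes
$$h=\max_{\nu\in\Gamma}\ell_\nu,\qquad \ell_\nu(x)=\nu\cdot x-h^*(\nu),\qquad h^*(\nu)=\sup_x\,(\nu\cdot x-h(x)).$$
The maximum is attained because $h^*$ is lower semi-continuous. We call such an $h$ an \emph{eikonal function}. Every finite-valued supremum of affine functions with slopes in $\Sp$ is one.

\subsection{Counting planes at one scale}

\begin{lm}{\bf (Separated segments)}\label{seg}\\
Let $R\ge1$ and $\nu_1,\dots,\nu_m\in\Sp$. Let $I_1,\dots,I_m\subset B_{4R}$ be segments, possibly reduced to points, such that
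$$(z-z')\cdot(\nu_i-\nu_j)\ge\tfrac14\qquad\text{for } z\in I_i,\ z'\in I_j,\ i\ne j .$$
If the projection of each $I_i$ on $\nu_i^\perp$ has length at least $\rho\ge0$, then
$$m\le CR^{d/2}\,\frac{\sqrt R}{\max(\rho,\sqrt R)} .$$
\end{lm}

\noindent\textbf{Proof of Lemma \ref{seg}.}
For $z,z'$ as above and $t,t'\ge\tau>0$,
$$(z+t\nu_i-z'-t'\nu_j)\cdot(\nu_i-\nu_j)\ge\tfrac14+\tau|\nu_i-\nu_j|^2\ge\sqrt\tau\,|\nu_i-\nu_j|.$$
Since $\nu_i\ne\nu_j$, it follows that
\begin{equation}\label{disj}
\text{the open $\tfrac12\sqrt\tau$-neighbourhoods of the sets $I_i+[\tau,2\tau]\nu_i$ are disjoint.}
\end{equation}
For $\tau=R$ they lie in $B_{7R}$, and each has volume at least $C^{-1}R\max(\rho,\sqrt R)R^{(n-2)/2}$.\fin

\begin{lm}{\bf (Normals in a slab)}\label{slab}\\
Let $R\ge1$, and let $(x_i,\nu_i)_{1\le i\le m}$ in $B_{2R}\times\Sp$ satisfy $(x_i-x_j)\cdot(\nu_i-\nu_j)\ge1$ for $i\ne j$. Suppose that $|(\nu_i-\nu_j)\cdot e|\le\lambda$ for some $e\in\Sp$ and all $i,j$. Then
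$$m\le CR^{d/2}\min(1,\lambda+1/R)^{1/8}.$$
\end{lm}

\noindent\textbf{Proof of Lemma \ref{slab}.}
Lemma \ref{seg} with $\rho=0$ gives $m\le CR^{d/2}$, so we may assume $1/R\le\lambda\le1$. Put $\eta=\lambda^{1/4}$ and
$$I_i=x_i+\frac R\lambda\big((\nu_i-\nu_1)\cdot e\big)e+\big[0,\sqrt{R/\lambda}\,\big]e\ \subset B_{4R}.$$
With $t=\sqrt{R/\lambda}\,|(\nu_i-\nu_j)\cdot e|$, the scalar products in Lemma \ref{seg} are at least $1+t^2-t\ge\frac14$. That lemma, with $\rho=\eta\sqrt{R/\lambda}$, shows that at most $CR^{d/2}\lambda^{1/4}$ indices have $\dist(\nu_i,\RR e)\ge\eta$.

For the other indices, use \eqref{disj} with $I_i=\{x_i\}$ and $\tau=R/\eta\le R^2$. We get disjoint sets of volume at least $C^{-1}\tau^{1+d/2}$ in a cylinder of axis $\RR e$, radius $5R$ and length $10\tau$. Their number is at most $C(R\eta)^{d/2}\le CR^{d/2}\lambda^{1/8}$.\fin

\section{Comparison with the viscous eikonal equation}\label{s3}

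From now on, a \emph{measure} is a finite, non negative, non zero Borel measure on $\Sp$. Following \cite{MRR}, we set
$$v_\mu(x)=\ln\int_\Sp e^{\nu\cdot x}\dd\mu(\nu).$$
This function is $1$-Lipschitz and solves $\Delta v_\mu+|Dv_\mu|^2=1$. By a theorem of Caffarelli and Littman \cite{CL}, every positive solution to $\Delta U=U$ in $\RR^n$ is of the form $e^{v_\mu}$.

\subsection{Sub-solution and Perron's method}

\begin{prop}{\bf (A solution near each $v_\mu$)}\label{exist}\\
For every measure $\mu$, there is a smooth convex solution $v$ to \eqref{Q} with $v_\mu-C\le v\le v_\mu$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{exist}.}
Let $\EE$ be the expectation for the probability $e^{\nu\cdot x-v_\mu(x)}\dd\mu(\nu)$. Then
$$p:=Dv_\mu=\EE\nu,\qquad S:=D^2v_\mu=\EE(\nu-p)^{\otimes2}\ge0,\qquad q:=\tr S=1-|p|^2 .$$
Since $0\le1-s\le q$, we recover the observation of \cite{MRR} that $v_\mu$ is a barrier:
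\begin{equation}\label{defect}
Q[v_\mu]=-\frac{\cos^2\alpha}{s^2}S(p,p)-q\,\frac{1-s}{1+s}\le0 .
\end{equation}

\step{Step 1: A corrector for measures with small support.}
Suppose that the support of $\mu$ has diameter at most $\delta\le1/4$ and is not a point. Then $\zeta=\sqrt q$ is smooth, $0<\zeta\le\delta$ and $|p|\ge1-\delta$. Put $Y=|\nu-p|^2\le\delta^2$. We have $\EE Y=q$ and $p\cdot(\nu-p)=(q-Y)/2$, so
$$T:=D^3v_\mu(p,\cdot,\cdot)=\tfrac12\EE\big[(q-Y)(\nu-p)^{\otimes2}\big],\qquad \tr T=p\cdot Dq .$$
Differentiating $\zeta^2=1-|p|^2$ gives $\zeta D\zeta=-Sp$ and $\zeta D^2\zeta=-(S^2+T+D\zeta\otimes D\zeta)$. Hence, with the Euclidean norm on matrices,
$$\mathcal E:=-\Delta\zeta-2p\cdot D\zeta=\frac{|S|^2+|D\zeta|^2}{\zeta}.$$
As $|S|\ge\zeta^2/\sqrt n$, we obtain
\begin{equation}\label{e1}
|Sp|=\zeta|D\zeta|\le C\mathcal E,\qquad q^2\le C\mathcal E,\qquad|D\zeta|^2\le\delta\mathcal E .
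\end{equation}
Next, $4S(p,p)=\EE[Y(Y-q)]\le\delta^2q$ and $|Sp|^2\le qS(p,p)$. Together with $|S|\le q$ and $|T|\le\delta q$, this gives
\begin{equation}\label{e2}
|D\zeta|\le\delta\zeta,\qquad|D^2\zeta|\le3\delta\zeta .
\end{equation}
Finally, the Cauchy--Schwarz inequality gives
$$16\,S(p,p)^2\le q\,\EE[Y(Y-q)^2]=q\big(4qS(p,p)-8T(p,p)\big),$$
that is, $T(p,p)+2(p\cdot D\zeta)^2\le\frac12qS(p,p)$. Therefore
\begin{equation}\label{e3}
D^2\zeta(p,p)\ge-\frac{|Sp|^2+\frac12q|Sp|}\zeta\ge-\tfrac32\zeta|Sp|\ge-C\delta\mathcal E .
\end{equation}

Let $1\le K\le1/\delta$. The segment from $p$ to $p-KD\zeta$ lies in $\{\frac12\le|\cdot|\le2\}$. On this set $\mathcal B$, $D\mathcal B$ and $D^2G$ are bounded independently of $\alpha$. Also $|DG(p)+2p|\le Cq$. By Taylor's formula and \eqref{defect}--\eqref{e3},
\begin{align*}
Q[v_\mu-K\zeta]&\ge Q[v_\mu]+K\mathcal E+K\frac{\cos^2\alpha}{s^2}D^2\zeta(p,p)-CK|D\zeta|\big(q+K|D^2\zeta|+K|D\zeta|\big)\\
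&\ge(K-C-CK^2\delta)\,\mathcal E .
\end{align*}
Fix $K$ large and then $\delta$ small, both depending only on $N$. Then $v_\mu-K\zeta$ is a sub-solution between $v_\mu-1$ and $v_\mu$. If the support is a point, $v_\mu$ itself is a solution.

\step{Step 2: General measures.}
Divide $\Sp$ into $J\le C$ Borel sets of diameter at most $\delta$, and apply Step 1 to the non zero restrictions of $\mu$. The maximum of the resulting functions is a viscosity sub-solution between $v_\mu-1-\ln J$ and $v_\mu$.

Let $v$ be the supremum of all viscosity sub-solutions below $v_\mu$. If $u$ is one of them, so is $u(\cdot+y)-|y|$. Hence $v$ is $1$-Lipschitz. By \eqref{defect} and Perron's method \cite[section 4]{CIL}, it is a viscosity solution.

For the regularity, cut off $\mathcal B$ and $G$ in $\{|p|\ge2\}$. The equation becomes uniformly elliptic with bounded coefficients, and $v$ still solves it. In any ball, this equation has a smooth solution with the boundary values of $v$ \cite[chapter 15]{GT}. The strong maximum principle, applied to the difference, shows that it equals $v$. So $v$ is smooth, and it is convex by Lemma \ref{concave}.\fin

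\subsection{The least linear majorant}

\begin{prop}{\bf (A function $v_\mu$ near each convex solution)}\label{major}\\
For every convex solution $v$ to \eqref{Q}, there is a measure $\mu$ with $v\le v_\mu\le v+C$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{major}.}
Now put $p=Dv$ and $q=1-|p|^2\ge0$. Then $\Delta e^v=(1+V)e^v$, where
$$V=\Delta v-q=\tr(\mathcal B(p)D^2v)+q\,\frac{1-s}{1+s}\ge0 .$$
We may assume $v(0)=0$. For $\omega\in\Sp$ set $g(r,\omega)=r-v(r\omega)$. This function is concave in $r$, with $g_r=1-p\cdot\omega\ge0$ and $g\ge rg_r$.

\step{Step 1: A bound on $V$.}
Where $g_r\le\frac12$, write $\omega=t\hat p+\xi$ with $\hat p=p/|p|$ and $\xi\perp p$. Then $t\ge\frac12$, $|\xi|^2\le2g_r$ and $q\le2g_r$. Since $\mathcal B(p)\le\hat p\otimes\hat p$, the trace of $D^2v$ on $p^\perp$ is at most $G(p)\le2q$. So $D^2v(\xi,\xi)\le8g_r^2$, and
$$V\le D^2v(\hat p,\hat p)+q^2\le8D^2v(\omega,\omega)+8D^2v(\xi,\xi)+q^2\le68\,(g_r^2-g_{rr}).$$
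Where $g_r>\frac12$, we have $g\ge r/2$. Thus, everywhere,
\begin{equation}\label{V}
Ve^{-g}\le68\,\partial_r^2e^{-g}+e^{-r/2}\Delta v .
\end{equation}

\step{Step 2: Spherical means.}
Let $M(r)\le1$ and $f(r)\geq0$ be the means of $e^{-g}$ and of $e^{-r/2}\Delta v$ on $\partial B_r$. The mean of $e^v$ is $e^rM$. Averaging the equation for $e^v$ and using \eqref{V}, we get
$$\mathcal AM:=67M''-\Big(2+\frac dr\Big)M'-\frac drM\ge-f .$$
Since $\int_{B_r}\Delta v\le Cr^d$, the function $\chi(r)=\frac1{67}\int_r^\infty(t-r)f(t)\dd t$ satisfies $0\le\chi\le Ce^{-r/4}$ for $r\ge1$. As $\chi'\le0$, we have $\mathcal A(M+\chi)\ge-Ce^{-r/4}$ there.

The function $b=r^{-d/2}-r^{-(d+1)/2}$ satisfies $\mathcal Ab\le-\frac12r^{-(d+3)/2}$ for $r\ge r_0$, where $r_0=r_0(N)\ge2$. Choose $K=K(N)$ large. For each $\eta>0$, the function $Z=M+\chi-Kb-\eta r$ is then negative at $r_0$ and near infinity, and $\mathcal AZ>0$ on $[r_0,\infty)$. It therefore has no positive maximum. Letting $\eta\to0$ gives $M(r)\le Cr^{-d/2}$.

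\step{Step 3: Conclusion.}
Let $U_R$ solve $\Delta U_R=U_R$ in $B_R$, with $U_R=e^v$ on the boundary. Since $V\ge0$, we have $U_R\ge e^v$, and $U_R$ is nondecreasing in $R$. Let $I(R)$ be the mean of $e^{x_1}$ on $\partial B_R$. For $R\ge1$ we have $I(R)\ge C^{-1}e^RR^{-d/2}$, and the mean value formula gives
$$U_R(0)=e^RM(R)/I(R)\le C.$$
By Harnack's inequality, $U_R$ converges to an entire solution $U$, which is the least entire solution above $e^v$. This description does not depend on the choice of origin. Hence $U\le Ce^v$ at every point. Finally $U=e^{v_\mu}$ by \cite{CL}.\fin

\section{From an eikonal function to a measure}\label{s4}

This section proves the central estimate of the paper.

\begin{prop}{\bf (Choice of the measure)}\label{direct}\\
For every eikonal function $h$, there is a measure $\mu$ with
$$0\le h-v_\mu\le\tfrac d2\ln\jap x+C\qquad\text{in }\RR^n .$$
If $\Gamma$ has measure zero, we may also require that $h-v_\mu-\frac d2\ln\jap x\to-\infty$ as $|x|\to\infty$.
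\end{prop}

\subsection{Sparse sequences of tangent planes}

Consider a finite sequence $(x_i,\nu_i)$ in $\RR^n\times\Gamma$ such that $\ell_i:=\ell_{\nu_i}$ satisfies $\ell_i(x_i)=h(x_i)$. Put
$$R_i=\jap{x_i},\qquad w_i=w(x_i),\qquad D_{ij}=(\ell_i-\ell_j)(x_i)\ge0 .$$
We call the sequence \emph{sparse} if $R_1\ge R_2\ge\cdots$ and
\begin{equation}\label{sparse}
\sum_{j<i}w_j\,e^{-D_{ij}}\le\varepsilon_0\,w_i\qquad\text{for all }i.
\end{equation}
The constant $\varepsilon_0=\varepsilon_0(N)\in(0,1)$ is fixed in the next proof. Subsequences of a sparse sequence are sparse. For $F\subset\Sp$, let $\mathcal V(F,\eta)$ be the volume of $\{z\in B_4:\dist(z,\RR F)\le\eta\}$, where $\RR F$ is the union of the lines $\RR\nu$, $\nu\in F$.

\begin{lm}{\bf (Total weight of almost concurrent planes)}\label{key}\\
Consider a sparse sequence with $R_i\ge L\ge1$ and $\nu_i\in F$ for all $i$. Suppose that $|\ell_i(y)-\ell_j(y)|\le1$ for some $y\in\RR^n$ and all $i,j$. Then, for every $A\ge4$,
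\begin{equation}\label{keyest}
\sum_iw_i\le C\Big(A^{-1/8}+AL^{-1/8}+A^{d/2}\,\mathcal V(F,AL^{-1/4})\Big).
\end{equation}
In particular, $\sum_iw_i\le C$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{key}.}
Put $r_i=\jap{x_i-y}$, and choose $u_i\in\Sp$ with $x_i-y=|x_i-y|u_i$. Since $r_iu_i=x_i-y+u_i$,
\begin{equation}\label{mono}
r_i\,u_i\cdot(\nu_i-\nu_j)\ge D_{ij}-3 .
\end{equation}
For $R\in\{1,2,4,\dots\}$, the \emph{shell} $R$ is the set of indices with $R\le R_i<2R$. We require $\varepsilon_0\le2^{-d/2}e^{-7}$. Then \eqref{sparse} gives
\begin{equation}\label{sep}
(x_i-x_j)\cdot(\nu_i-\nu_j)=D_{ij}+D_{ji}\ge7\qquad\text{for $i\ne j$ in the same shell.}
\end{equation}

\step{Step 1: Tubes.}
Let $T_i\subset B_4$ be the open $r_i^{-1/2}$-neighbourhood of the segment $\nu_i+[1,2]u_i$. Its volume is comparable to $r_i^{-d/2}$. We claim that, for any $a>0$ and any set $J$ of indices with $r_i\le aR_i$,
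\begin{equation}\label{tubes}
\sum_{i\in J}w_i\le Ca^{d/2}\,\Big|\bigcup_{i\in J}T_i\Big| .
\end{equation}
By summing over $a,a/2,a/4,\dots$, it is enough to treat the case where $a/2\le r_i/R_i\le a$ on $J$. Then $w_i$ is comparable to $a^{d/2}|T_i|$, with constants depending only on $N$.

Let $j<i$ belong to $J$, so that $r_j\ge r_i/2$, and suppose that $T_j$ meets $T_i$. There are $t,t'\in[1,2]$ with $|(\nu_i-\nu_j)+(tu_i-t'u_j)|\le3r_i^{-1/2}$. From $4\,\xi\cdot\xi'\le|\xi+\xi'|^2$ and \eqref{mono}, we get
$$\frac9{4r_i}\ge(\nu_i-\nu_j)\cdot(tu_i-t'u_j)\ge\frac{D_{ij}-6}{r_i}-\frac6{r_j}\ge\frac{D_{ij}-18}{r_i}.$$
So $D_{ij}\le21$. By \eqref{sparse}, the tubes $T_j$ with $j\in J$ and $j<i$ that meet $T_i$ have total volume at most $C\varepsilon_0|T_i|$. Fix $\varepsilon_0$ so that $C\varepsilon_0\le\frac12$. At least half of each tube is then outside the preceding ones, and \eqref{tubes} follows.

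In particular, the indices with $r_i\le R_i/A$ have total weight at most $CA^{-d/2}$.

\step{Step 2: The indices with $r_i>AR_i$.}
For these, $|y|\ge r_i-R_i\ge AR_i/2$. Since $h$ and $\ell_i$ are $1$-Lipschitz, $h(0)-2|x_i|\le\ell_i(0)\le h(0)$. Hence $|(\nu_i-\nu_j)\cdot y|\le5R$ in the shell $R$. By \eqref{sep} and Lemma \ref{slab}, the total weight of these indices is at most
$$C\sum_{\substack{R\text{ dyadic}\\ L/2\le R\le2|y|/A}}\Big(\frac R{|y|}+\frac1R\Big)^{1/8}\le C\big(A^{-1/8}+L^{-1/8}\big).$$

\step{Step 3: The indices with $R_i/A<r_i\le AR_i$.}
First take those for which $\dist(u_i,\RR\nu_i)\ge R_i^{-1/4}$. In the shell $R$, put $I_i=x_i+[0,R/A]u_i$. Since $R/A\le r_i$, \eqref{mono} and \eqref{sep} show that the scalar products in Lemma \ref{seg} are at least $7-3-3=1$. That lemma, with $\rho=(2R)^{-1/4}R/A$, bounds the weight in this shell by $CAR^{-1/4}$. The sum over all shells is at most $CAL^{-1/4}$.

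For each remaining index, $T_i$ lies within distance $2L^{-1/4}+(A/L)^{1/2}\le AL^{-1/4}$ of $\RR\nu_i$. So \eqref{tubes} with $a=A$ gives the last term of \eqref{keyest}. The final assertion is the case $A=4$.\fin

\begin{lm}{\bf (Sparse sums stay below $e^h$)}\label{theta}\\
Let $\Theta(L)$ be the supremum of $\sum_iw_i\,e^{\ell_i(y)-h(y)}$ over all $y\in\RR^n$ and all sparse sequences with $R_i\ge L$. Then $\Theta(L)\le C$. If $\Gamma$ has measure zero, then $\Theta(L)\to0$ as $L\to\infty$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{theta}.}
Group the indices by the integer part $k\ge0$ of $h(y)-\ell_i(y)$. Lemma \ref{key} applies to the $k$-th group with
$$F=F_k(y)=\{\nu\in\Gamma:\ \ell_\nu(y)\ge h(y)-k-1\}.$$
Hence $\Theta(L)\le C\sum_ke^{-k}\le C$.

Now let $\Gamma$ have measure zero. It is enough to show that, for each $k$,
\begin{equation}\label{null}
\lim_{\eta\to0}\ \sup_y\mathcal V(F_k(y),\eta)=0 .
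\end{equation}
Indeed, we can then let $L\to\infty$ and afterwards $A\to\infty$ in \eqref{keyest}, and use dominated convergence in $k$.

For compact $F$, the limit of $\mathcal V(F,\eta)$ as $\eta\to0$ is at most $C$ times the surface measure of $F$. Take any sequences $y_m\in\RR^n$ and $\eta_m\to0$. After extraction, there are two cases.

If $(y_m)$ is bounded, all the $F_k(y_m)$ lie in one sublevel set of $h^*$ in $\Sp$. This is a compact subset of $\Gamma$, so $\mathcal V(F_k(y_m),\eta_m)\to0$.

Otherwise $|y_m|\to\infty$ and $y_m/|y_m|\to e$. For $\nu\in F_k(y_m)$ and $\nu'\in\Gamma$,
$$\nu\cdot y_m+h(0)\ge\ell_\nu(y_m)\ge\nu'\cdot y_m-h^*(\nu')-k-1 .$$
Put $b=\sup_{\nu'\in\Gamma}\nu'\cdot e$. For each $\delta>0$ and all large $m$, the set $F_k(y_m)$ thus lies in $\{\nu\in\Sp:b-\delta\le\nu\cdot e\le b\}$. The measure of this zone tends to $0$ with $\delta$. This proves \eqref{null}.\fin

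\subsection{Construction of the measure}

\noindent\textbf{Proof of Proposition \ref{direct}.}
Fix $1\le L<L'$. Suppose that $(x_j,\nu_j)$ has been chosen for $j<i$, and consider the compact set
$$E_i=\Big\{x:\ L\le\jap x\le L',\quad\sum_{j<i}w_j\,e^{\ell_j(x)}\le\varepsilon_0\,w(x)e^{h(x)}\Big\}.$$
If it is empty, we stop. Otherwise we take $x_i\in E_i$ of largest norm, and $\nu_i\in\Gamma$ with $\ell_{\nu_i}(x_i)=h(x_i)$. The sets $E_i$ decrease, so the sequence is sparse. By \eqref{sep}, which uses only \eqref{sparse}, the points of one shell are at mutual distance at least $7/2$. So the process stops.

By Lemma \ref{theta}, the measure $\mu=\sum_iw_ie^{\ell_i(0)}\delta_{\nu_i}$ satisfies
\begin{equation}\label{two}
e^{v_\mu}\le\Theta(L)\,e^h\ \text{ in }\RR^n,\qquad e^{v_\mu}\ge\varepsilon_0\,w\,e^h\ \text{ where }L\le\jap x\le L'.
\end{equation}
Its mass is at most $\Theta(L)e^{h(0)}$. A weak limit along a sequence $L'\to\infty$ gives a measure $\mu_L$ that satisfies \eqref{two} with $L'=\infty$. The measure $\mu_1/\Theta(1)$ proves the first assertion.

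If $\Gamma$ has measure zero, choose $1=L_0<L_1<\cdots$ with $\sum_{k\ge1}\Theta(L_k)\le1$, and put $\mu=(1+\Theta(1))^{-1}\sum_{k\ge0}\mu_{L_k}$. Then $v_\mu\le h$ and
$$e^{v_\mu(x)-h(x)}\ge C^{-1}w(x)\,\#\{k:\ L_k\le\jap x\}.$$
The last factor is at least $1$ and tends to infinity with $|x|$.\fin

\section{From a measure to an eikonal function}\label{s5}

The converse rests on a dual argument, in which we select points instead of planes.

\begin{prop}{\bf (A plane of unit slope through every point)}\label{conv}\\
There is $\Lambda=\Lambda(N)$ such that, for every measure $\mu$ and every $y\in\RR^n$, some $\nu\in\Sp$ satisfies
$$v_\mu(y)+\nu\cdot(x-y)\le v_\mu(x)+\tfrac d2\ln\jap x+\Lambda\qquad\text{for all }x\in\RR^n .$$
\end{prop}

\noindent\textbf{Proof of Proposition \ref{conv}.}
\step{Step 1: Reduction to a covering.}
Put
$$F_x(\nu)=v_\mu(y)+\nu\cdot(x-y)-v_\mu(x)-\tfrac d2\ln\jap x-\Lambda,\qquad H_x=\{\nu\in\Sp:F_x(\nu)>-1\}.$$
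For the probability $\dd\PP=e^{\nu\cdot y-v_\mu(y)}\dd\mu$, we have $\int e^{F_x}\dd\PP=e^{-\Lambda}w(x)$. Hence $\PP(H_x)\le e^{1-\Lambda}w(x)$.

Suppose that no $\nu$ has the required property. By compactness, $\Sp$ is covered by the sets $\{F_x>0\}$ with $x$ in a finite set $X$. We shall find $X'\subset X$ such that
\begin{equation}\label{cover}
\Sp=\bigcup_{x\in X'}H_x,\qquad\sum_{x\in X'}w(x)\le C,
\end{equation}
with $C$ independent of $\Lambda$. This gives $1\le Ce^{1-\Lambda}$, which is false for large $\Lambda$.

\step{Step 2: The points with $|x|\ge|y|$.}
Let $X_\infty$ be the set of these points of $X$. For each $\nu$ such that $F_x(\nu)>0$ for some $x\in X_\infty$, choose $x\in X_\infty$ maximising $F_x(\nu)/\jap x$. Put $u=(x-y)/\jap x\in B_2$. Let $T(\nu)\subset B_5$ be the open $\jap x^{-1/2}$-neighbourhood of $u+[1,2]\nu$. Its volume is comparable to $w(x)$.

Go through the finitely many values of $\jap x$ in increasing order. For each value, select tubes disjoint from all those already selected, for as long as this is possible. Put the corresponding points in $X'$. Their total weight is at most $C|B_5|$.

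Any tube $T(\nu)$, with data $x,u$, meets a selected tube $T(\nu')$, with data $x',u'$ and $\jap{x'}\le\jap x$. So $|u+t\nu-u'-t'\nu'|\le2\jap{x'}^{-1/2}$ for some $t,t'\in[1,2]$. Taking the scalar product with $\nu-\nu'$ gives
$$(u-u')\cdot(\nu-\nu')\le2\jap{x'}^{-1/2}|\nu-\nu'|-|\nu-\nu'|^2\le1/\jap{x'} .$$
The affine function $F_x/\jap x-F_{x'}/\jap{x'}$ has gradient $u-u'$, and it is non positive at $\nu'$ by the choice of $x'$. It is therefore at most $1/\jap{x'}$ at $\nu$. Since $F_x(\nu)>0$, we conclude that $\nu\in H_{x'}$.

\step{Step 3: The points with $|x|<|y|$.}
For dyadic $R$ with $1\le R\le\jap y$, let $X_R$ be the set of these points of $X$ with $R\le\jap x<2R$. Assume that it is not empty, and put $F=\max_{x\in X_R}F_x$. We have to cover $\{F>0\}$.

Choose $x_0\in X_R$ such that $F_{x_0}=F$ at some point of $\Sp$. Since $F-F_{x_0}$ is $4R$-Lipschitz, $H_{x_0}$ contains $\{F\ge8R\}$. There remains the set $Z=\{0<F<8R\}$. The function $F(\nu)+\nu\cdot y$ is $2R$-Lipschitz, so $|(\nu-\nu')\cdot y|\le12R$ for $\nu,\nu'\in Z$.

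Among the pairs $(x,\nu)\in X_R\times Z$ with $F_x(\nu)=F(\nu)$, take a maximal family $(x_i,\nu_i)_{1\le i\le m}$ such that $(x_i-x_j)\cdot(\nu_i-\nu_j)\ge1$ for $i\ne j$. Lemma \ref{slab} gives
$$m\le CR^{d/2}\big(R/\jap y+1/R\big)^{1/8}.$$
By maximality, each pair $(x,\nu)$ satisfies $(x-x_i)\cdot(\nu-\nu_i)<1$ for some $i$. Since $(F_x-F_{x_i})(\nu_i)\le0$, we get $F_{x_i}(\nu)>F_x(\nu)-1>-1$. So the sets $H_{x_i}$ cover $Z$.

Add $x_0,\dots,x_m$ to $X'$, for every $R$. The added weight is at most
$$C\sum_{\substack{R\text{ dyadic}\\1\le R\le\jap y}}\Big(R^{-d/2}+\big(R/\jap y+1/R\big)^{1/8}\Big)\le C .$$
This proves \eqref{cover}.\fin

\section{General existence results}\label{s6}

By \eqref{scale}, estimate \eqref{main} follows from
\begin{equation}\label{goal}
0\le h-v\le\tfrac d2\ln\jap x+C .
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

Given $h$, take $\mu$ from Proposition \ref{direct}, and then $v$ from Proposition \ref{exist}. The function $v$ is a smooth convex solution, and the two estimates add up to \eqref{goal}.\fin

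\subsection{Proof of Theorem \ref{t2}}

Given $v$, take $\mu$ from Proposition \ref{major}. For each $y$, let $\nu_y$ be given by Proposition \ref{conv}, and put
$$h(x)=\sup_y\big(v_\mu(y)+\nu_y\cdot(x-y)\big).$$
Then $v_\mu\le h\le v_\mu+\frac d2\ln\jap x+\Lambda$. So $h$ is an eikonal function, and \eqref{goal} holds.\fin

\begin{rem}\label{slow}
With $1$-homogeneous $\phi_\infty$ only, Theorem \ref{t2} fails for every prescribed remainder $\rho(|x|)=o(|x|)$. Take $\nu_j\in\Sp$, $j\ge1$, with $\delta_j=\inf_{k\ne j}(1-\nu_j\cdot\nu_k)>0$. Take $r_j\to\infty$ with $\delta_jr_j\ge j\rho(r_j)$. Let $v$ satisfy \eqref{goal} for $h=\sup_j(\nu_j\cdot x-\delta_jr_j)$. The asymptotic cone of $v$ is $h_0=\sup_j\nu_j\cdot x$, and $(h_0-v)(r_j\nu_j)\ge\delta_jr_j\ge j\rho(r_j)$.
\end{rem}

\section{Proof of further results}\label{s7}

In this section the constants may depend on $v$ and $h$. If a solution satisfies $v=h+o(|x|)$, it is convex by Lemma \ref{concave}. Proposition \ref{major} then gives a measure $\mu$ with $v=v_\mu+O(1)$.

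\subsection{Proof of Theorem \ref{t3}}

By the differentiation theorem for measures, for almost every $\nu\in\Sp$ there is $C_\nu$ such that $\mu(\{\nu':|\nu'-\nu|\le t\})\le C_\nu t^d$ for all $t>0$. For such $\nu$,
$$e^{v_\mu(r\nu)-r}=\int e^{-r|\nu-\nu'|^2/2}\dd\mu(\nu')\le C_\nu\int_0^\infty rt^{d+1}e^{-rt^2/2}\dd t=C'_\nu\,r^{-d/2}.$$
If also $\nu\in\Gamma$, then $h(r\nu)\ge r-h^*(\nu)$. So $(h-v)(r\nu)-\frac d2\ln r$ is bounded from below, which is {\tt i}. Assertion {\tt ii} follows from Proposition \ref{exist} and the second part of Proposition \ref{direct}.\fin

\subsection{Proof of Theorem \ref{t4}}

The condition reads $\sum_{\nu\in\Gamma}e^{\ell_\nu}\le Ce^h$. If it holds, $\mu=\sum_{\nu\in\Gamma}e^{-h^*(\nu)}\delta_\nu$ is a finite measure with $h\le v_\mu\le h+C$. Proposition \ref{exist} gives the solution.

Conversely, if $v=h+O(1)$, then $v_\mu=h+O(1)$. For $\nu\in\Gamma$, dominated convergence gives
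$$\mu(\{\nu\})=\lim_{r\to\infty}e^{v_\mu(r\nu)-r}\ge C^{-1}e^{-h^*(\nu)},$$
with $C$ independent of $\nu$. Hence $\sum_{\nu\in\Gamma}e^{\ell_\nu}\le Ce^{v_\mu}\le C'e^h$.

For a cone, every term $e^{\ell_\nu-h}$ is at most $1$ and equals $1$ at the origin. The supremum in the statement is then the cardinality of $\Gamma$.\fin

\subsection{Proof of Theorem \ref{t5}}

Write $h_F(x)=\max_{\nu\in F}\nu\cdot x$, so that $h=h_\Gamma$. A finite set $F\subset\Gamma$ is admissible for $\mathcal N(\varepsilon)$ exactly when $h_F\ge h-\varepsilon$ on $\Sp$. We must show that the least value of $\limsup|v-h|/\ln|x|$ is $\mathfrak d(\Gamma)/2$.

\step{Step 1: Upper bound.}
Let $F_j$ be an optimal set for $\varepsilon=2^{-j}$, and consider the probability measure
$$\mu=\sum_{j\ge1}\frac1{j(j+1)\,\mathcal N(2^{-j})}\sum_{\nu\in F_j}\delta_\nu .$$
For $|x|\le2^j$ we have $0\le h-v_\mu\le1+\ln\big(j(j+1)\mathcal N(2^{-j})\big)$. The solution given by Proposition \ref{exist} therefore satisfies $\limsup|v-h|/\ln|x|\le\mathfrak d(\Gamma)/2$.

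\step{Step 2: Lower bound.}
Suppose that a solution satisfies $|v-h|\le\lambda\ln\jap x+C$ with $\lambda>0$. Then so does $v_\mu$, for some probability measure $\mu$. If $\nu$ is in the support of $\mu$, then $v_\mu(r\nu)/r\to1$. Hence $h(\nu)=1$, and $\nu\in\Gamma$. For $\omega\in\Sp$ and large $R$, put
$$\mathcal C_\omega=\Big\{\nu\in\Gamma:\ \nu\cdot\omega\ge h(\omega)-(\lambda+1)\frac{\ln R}R\Big\}.$$
We have $C^{-1}R^{-\lambda}\le e^{(v_\mu-h)(R\omega)}\le\mu(\mathcal C_\omega)+R^{-\lambda-1}$. So $\mu(\mathcal C_\omega)\ge(2C)^{-1}R^{-\lambda}$.

We now use the usual random construction of nets (see \cite{HW}). Let $\omega$ run through a $1/R$-dense subset of $\Sp$ with $O(R^d)$ points. Draw $k=\lceil C'R^\lambda\ln R\rceil$ independent points with law $\mu$. The probability that they miss one of the sets $\mathcal C_\omega$ is $O\big(R^de^{-kR^{-\lambda}/(2C)}\big)$, which is less than $1$ for large $C'$. Since support functions of subsets of $\Sp$ are $1$-Lipschitz, we obtain
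$$\mathcal N\Big(\frac{(\lambda+1)\ln R+2}R\Big)\le\lceil C'R^\lambda\ln R\rceil\qquad\text{for all large }R .$$
Hence $\mathfrak d(\Gamma)\le2\lambda$.

\step{Step 3: Comparison with the box dimension.}
Step 2 and \eqref{goal} give $\mathfrak d(\Gamma)\le d$. If $F$ is admissible for $\varepsilon$, then $h_F\ge1-\varepsilon$ on $\Gamma$. So $F$ is $\sqrt{2\varepsilon}$-dense in $\Gamma$, and $\overline{\dim}_B\,\Gamma\le\mathfrak d(\Gamma)$.

If $N=3$, cover $\Gamma$ by the least number of closed arcs of length $\sqrt\varepsilon$, and keep the first and last points of $\Gamma$ in each arc. Every point of $\Gamma$ is within $\varepsilon$ of one of the resulting chords. This gives the reverse inequality.

If $\Gamma$ is a smooth $m$-dimensional submanifold without boundary, take a $\sqrt\varepsilon$-dense subset $F$ with $O(\varepsilon^{-m/2})$ points. The function $\nu\mapsto\nu\cdot\omega$ on $\Gamma$ has zero gradient at its maximum, so $h_F\ge h-C\varepsilon$ on $\Sp$. Hence $\mathfrak d(\Gamma)\le m$.\fin

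\section{Appendix: concavity}

The gradient bound below adapts the cut-off method of Korevaar \cite{Ko}. Dividing the curvature by the vertical component of the normal is a standard device for translating solitons; see for instance Spruck and Xiao \cite{SX}.

\begin{lm}{\bf (Solutions with conical growth are concave)}\label{concave}\\
A solution $\phi$ to \eqref{mcm} with $\phi\ge-(\cot\alpha)|x|-o(|x|)$ is concave. Every concave solution satisfies $|D\phi|\le\cot\alpha$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{concave}.}
Solutions are smooth by elliptic regularity. On the graph of $u=-\phi$, let $X=(x,z)$ be the position, $\vec n$ the upward unit normal, and $\theta=\vec n\cdot e_N=(1+|Du|^2)^{-1/2}$. Let $b$ be the second fundamental form, so that $\nabla^2X=b\,\vec n$. Equation \eqref{mcm} reads
$$H:=\tr b=c\theta-c_0.$$
If $u$ is convex, then $H\ge0$, which is the second assertion.

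Put $\mathcal L=\Delta+c\nabla z\cdot\nabla$, with the intrinsic operators of the graph. The Codazzi equations give $\nabla^2\theta=-\nabla_{\nabla z}b-\theta b^2$. Simons' identity is $\Delta b=\nabla^2H+Hb^2-|b|^2b$. Hence
\begin{equation}\label{ident}
\mathcal LX=ce_N-c_0\vec n,\qquad\mathcal L\theta=-|b|^2\theta,\qquad\mathcal Lb=-|b|^2b-c_0b^2 .
\end{equation}

\step{Step 1: Gradient bound.}
Fix $k\in(\cot\alpha,1/\sin\alpha)$, and then $R$ so large that $\theta_0:=(c-c_0k-nk/R)/c_0>0$. For a large constant $M$, put $\xi=z-k\sqrt{R^2+|x|^2}+M$ on the graph. Then $\xi\to-\infty$ at infinity, and \eqref{ident} gives $\mathcal L\xi\ge c_0(\theta_0-\theta)$.

The function $\xi/\theta$ attains a positive maximum $m$. At that point $\xi-m\theta$ is maximal, so $\mathcal L\xi\le m\mathcal L\theta\le0$, and therefore $\theta\ge\theta_0$. It follows that $\xi/\theta\le(\max\xi)/\theta_0$ everywhere. Dividing by $M$ and letting $M\to\infty$ gives $\theta\ge\theta_0$ everywhere.

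\step{Step 2: Sign of the curvature.}
The equation is now uniformly elliptic, and interior estimates \cite{GT} bound all the derivatives of $u$ of positive order. Let $\lambda$ be the infimum over the graph of the least eigenvalue of $Z=b/\theta$. After passing to a limit of translates of the graph, we may assume that $\lambda$ is attained, with a unit eigenvector $e$. By \eqref{ident},
$$\mathcal LZ+2\nabla\ln\theta\cdot\nabla Z=-c_0\theta Z^2 .$$
At the minimum point, the left-hand side is non negative on $(e,e)$. So $c_0\theta\lambda^2\le0$ and $\lambda=0$. Thus $u$ is convex.\fin

\end{document}
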